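\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\bPi}{\overline{\Pi}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Extreme values of Sudler products]{Extreme values of Sudler products via an exact recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta=[0;b,b,\ldots]$ with $1\ls b\ls 5$ and $P_N(\beta)=\prod_{r=1}^N2|\sin\pi r\beta|$. Hauke determined $\liminf P_N(\beta)$ and $\limsup P_N(\beta)/N$ and located the extreme values of $P_N(\beta)$ between consecutive convergent denominators, by a computer-assisted argument. We give a short proof for all five values of $b$. It rests on an exact recursion for $P_N(\beta)$ and on convexity, and its numerical part uses no Sudler product with more than $32$ factors. We also show that one of the inequalities has exactly one exception, at $b=5$, $N=6$.
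\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Sudler product of a real number $\beta$ is
\[
P_N(\beta)=\prod_{r=1}^N2|\sin\pi r\beta|,\qquad P_0(\beta)=1 .
\]
Erd\H{o}s and Szekeres \cite{ES} asked whether $\liminf_{N\to\infty}P_N(\beta)$ always vanishes, and Lubinsky \cite{Lub} showed that it does when the partial quotients of $\beta$ are unbounded. The Golden Ratio behaves differently. Its Sudler product converges along the Fibonacci numbers, by work of Verschueren and Mestel \cite{VM}, and Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} proved that it stays away from $0$.

From now on, $\beta=[0;b,b,\ldots]$, and $q_0=1,q_1=b,q_2,\ldots$ are the denominators of its convergents. Aistleitner, Technau and Zafeiropoulos \cite{ATZ} showed that $P_N(\beta)$ is bounded away from $0$, and $P_N(\beta)/N$ is bounded, precisely when $b\ls5$. They also proved that $P_{q_n}(\beta)$ converges. The following form of the limit is due to Aistleitner and Borda.

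\medskip\noindent
{\bf Theorem A} (\cite[Theorem 4]{AB}, unperturbed case). With $\Delta=\sqrt{b^2+4}$,
\[
\lim_{n\to\infty}P_{q_n}(\beta)=C_b:=\frac{2\pi}{\Delta}\prod_{r=1}^\infty\Bigg(\Big(1-\frac{\{r\beta\}-\frac12}{\Delta r}\Big)^2-\frac1{4\Delta^2r^2}\Bigg).
\]

We use Theorem A only to identify the limit with this expression. Our aim is a simple proof of the two main theorems of Hauke \cite{Hau}. The first is asymptotic.

\begin{thm}\label{thm1}
For $1\ls b\ls5$ we have
\begin{align*}
\liminf_{N\to\infty}P_N(\beta)&=\lim_{n\to\infty}P_{q_n}(\beta)=C_b,\\
\limsup_{N\to\infty}\frac{P_N(\beta)}N&=\lim_{n\to\infty}\frac{P_{q_n-1}(\beta)}{q_n-1}=\frac{\sqrt{b^2+4}}{2\pi}\,C_b .
\end{align*}
\end{thm}

\subsection{Extreme values in a finite range}
The second theorem contains the conjectures of Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN2} that were settled in \cite{Hau}.

\begin{thm}\label{thm2}
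Let $1\ls b\ls5$.
\begin{enumerate}
\item[(i)] Let $n\gs1$ and $q_n\ls N<q_{n+1}$. Then
\[
\frac{P_N(\beta)}N\ls\frac{P_{q_{n+1}-1}(\beta)}{q_{n+1}-1},
\]
and in particular $P_N(\beta)\ls P_{q_{n+1}-1}(\beta)$. Moreover, $P_{q_n}(\beta)\ls P_N(\beta)$ unless $(b,N)=(5,6)$.
\item[(ii)] The minimum of $P_N(\beta)$ over $N\gs1$ is $P_1(\beta)$.
\end{enumerate}
\end{thm}

The exception is not listed in the arXiv version of \cite[Theorem 2]{Hau}, but it is necessary. For $b=5$ we have $q_1=5$ and $6\beta-1=0.155\ldots<\frac16$, so $P_6(\beta)/P_5(\beta)=2\sin\pi(6\beta-1)<1$.

\subsection{The method and earlier work}
The proof in \cite{Hau}, like those in \cite{GKN,ATZ} and the later work \cite{GH}, cuts $P_N(\beta)$ into shifted Sudler products along the Ostrowski expansion of $N$. It then needs an effective rate of convergence of these products to a limit function, computer evaluation of products with at least $10^5$ factors, a direct check of all $N<18901$ for $b=5$, and a case distinction on the Ostrowski digits.

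We use instead the identity
\[
P_N(\beta)=P_M(\beta)\,\Pi(N-M/\beta)\qquad(-1<N-M/\beta<1/\beta),
\]
in which $\Pi$ is one fixed function and there is no error term. It arranges the integers in a tree. A tangent line inequality for $\log\Pi$ shows that a loss in one step along the tree never exceeds the gain in the preceding step (Lemma \ref{descent}). The same argument applies to $N/P_N(\beta)$, and both theorems then reduce to the first few values of $P_N(\beta)$.

The function $\Pi$ is classical: $\Pi(u)=\beta^{-1/2}/S_2(1+u\,|\,1,1/\beta)$, where $S_2$ is the double sine function of Barnes and Shintani. See \cite{KK}, and \cite{Rui} for its integral representation and its degeneration to the Gamma function. The identity above is a direct consequence of its functional equations. The closest earlier result that we know is the exact modularity relation of Bettin and Drappeau \cite{BD} for the $q$-Pochhammer symbol at roots of unity, and a related renormalization appears in \cite{FS}. Offsetting a small factor by a neighbouring large one, and treating maxima by reflection, are ideas from \cite{ATZ,Hau}. Our contribution is to obtain the offsetting from the convexity of $\log\Pi$. All properties of $\Pi$ that we need are proved below.

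\subsection{Notation}
Throughout, $1\ls b\ls5$, $P_N=P_N(\beta)$, and $\gamma=0.5772\ldots$ is Euler's constant. We put
\[
\alpha=1/\beta=b+\beta,\qquad I=(-\tfrac12,\alpha-\tfrac12),\qquad p=\log P_1,\qquad \lambda=\log(2\pi\beta).
\]

\section{Preliminaries}

\subsection{Continued fractions}
With $q_{-1}=0$, the recurrence $q_{n+1}=bq_n+q_{n-1}$ gives
\begin{equation}\label{qn}
q_n=\frac{\alpha^{n+1}-(-\beta)^{n+1}}{\Delta},\qquad q_n-\alpha q_{n-1}=(-\beta)^n\qquad(n\gs0).
\end{equation}
For an integer $N\gs0$ let $N'=\lfloor\beta(N+\frac12)\rfloor$. This is the unique integer with
\[
x(N):=N-\alpha N'\in I .
\]
We call $N'$ the \emph{parent} of $N$, and speak accordingly of children and descendants. Note that
\begin{equation}\label{digit}
x(N)+\beta x(N')=N-bN'-N''\in\mathbb Z .
\end{equation}
For $n\gs2$ we have $\beta^n<\frac12$, so \eqref{qn} yields $q_n'=q_{n-1}$ and $(q_n-1)'=q_{n-1}-1$. Let $L_n=\{N:q_n\ls N<q_{n+1}\}$. As $N\mapsto N'$ is non-decreasing, it maps $L_{n+1}$ into $L_n$ for all $n\gs1$.

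\subsection{The exact recursion}
For $-1<u<\alpha$ let $\Pi(u)=e^{f(u)}$, where
\begin{equation}\label{def}
f(u)=\frac{\log\alpha}2+\int_0^\infty\Big(\frac{\sinh((\alpha-1-2u)t)}{2\sinh t\,\sinh\alpha t}-\frac{\alpha-1-2u}{2\alpha t}\Big)\frac{dt}t ,
\end{equation}
and write $\bPi=\min\{\Pi,\frac32\}$. The next two lemmas are proved in Section \ref{analytic}.

\begin{lem}\label{fe}
We have
\begin{align}
\Pi(u)&=2\sin(\pi\beta u)\,\Pi(u-1)&&(0<u<\alpha),\label{fe1}\\
\Pi(u+\alpha)&=2|\sin\pi u|\,\Pi(u)&&(-1<u<0),\label{fe2}\\
\Pi(u)\,\Pi(\alpha-1-u)&=\alpha&&(-1<u<\alpha).\label{fe3}
\end{align}
Moreover, $\Pi(0)=1$, $\Pi(1)=P_1$, $\Pi(\alpha-1)=\alpha$, $\Pi(-\frac12)=\sqrt{\alpha/2}$ and $\Pi(\alpha-\frac12)=\sqrt{2\alpha}$.
\end{lem}

\begin{lem}\label{shape}
The function $f$ has the following properties.
\begin{enumerate}
\item[(i)] It is convex on $(-1,\frac{\alpha-1}2]$, and $f(u)\gs f'(0)u$ for $-1<u\ls\alpha-1$.
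\item[(ii)] If $0<u\ls v<\alpha-\frac12$ and $\Pi(u)\gs1$, then $\bPi(v)\gs\bPi(u)$.
\item[(iii)] $f(u)\gs(\lambda-\gamma)u+\frac{\pi^2}{12}u^2$ on $[-\frac12,0]$, and $f(u)\gs pu-\gamma u(1-u)$ on $[0,1]$.
\item[(iv)] $|f(u)|\ls|u|$ for $|u|\ls0.3$.
\end{enumerate}
\end{lem}

\begin{proposition}\label{rec}
If $N,M\gs0$ are integers and $u=N-\alpha M\in(-1,\alpha)$, then $P_N=P_M\,\Pi(u)$.
\end{proposition}

\begin{proof}
We use induction on $N+M$. If $u=0$, then $N=M=0$. If $u>0$, apply the hypothesis to $(N-1,M)$ and use \eqref{fe1}, where $\sin\pi\beta u=|\sin\pi N\beta|$. If $u<0$, apply it to $(N,M-1)$ and use \eqref{fe2}, where $|\sin\pi u|=|\sin\pi M\beta|$.
\end{proof}

By \eqref{qn} and Lemma \ref{shape}\,(iv), it follows that
\begin{equation}\label{conv}
P_{q_n}=\prod_{k=0}^n\Pi\big((-\beta)^k\big)
\end{equation}
converges to a positive limit. By Theorem A, this limit is $C_b$.

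\subsection{Numerical values}
Table \ref{values} lists all the Sudler products that we shall evaluate. Each entry is the previous one times a single sine factor. Table \ref{constants} gives rounded values of $\beta,p,\lambda$ and defines three constants $\kappa,g,\ell$. We put $\eta=\beta^{\ell+2}/(1-\beta)$.

\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{cc|cccccccccccc}
\toprule
$b$&$N$&\multicolumn{12}{c}{$P_N$}\\
\midrule
1&1--12&\bf1.864&\bf2.518&\bf2.229&4.440&\bf2.482&3.939&6.734&\bf2.346&4.602&4.940&5.848&11.30\\
&13--21&\bf2.440&4.330&6.505&4.463&8.924&6.810&9.851&17.84&\bf2.385\\
\midrule
2&1--12&\bf1.928&\bf1.979&2.733&4.816&\bf2.133&4.261&2.646&4.412&6.657&5.749&11.32&\bf2.091\\
\midrule
3&1--10&\bf1.628&3.079&\bf1.749&2.154&4.303&4.688&3.436&6.667&10.14&\bf1.766\\
\midrule
4&1--12&\bf1.351&2.692&4.272&\bf1.488&1.598&3.086&5.477&3.757&2.867&5.194&9.912&9.940\\
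&13--17&4.269&6.984&13.85&17.85&\bf1.475\\
\midrule
5&1--12&\bf1.138&2.129&4.131&5.457&\bf1.269&1.1909&2.116&4.197&6.239&2.882&2.095&3.472\\
&13--24&6.944&11.33&7.763&3.924&5.949&11.83&20.77&18.67&5.171&7.004&13.67&25.35\\
&25--32&27.89&\bf1.2516&1.470&2.773&5.349&6.885&1.293&1.2650\\
\bottomrule
\end{tabular}
\medskip
\caption{Rounded values of $P_N$, with the $P_{q_n}$ in bold.}\label{values}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccc|ccc|cc}
\toprule
$b$&$\beta$&$p$&$\lambda$&$\kappa$&$g$&$\ell$&$q_\ell,\ q_{\ell+1}$&$e^\eta\ls$\\
\midrule
1&0.61803&0.6228&1.3567&0.83&1.24&6&13, 21&1.0574\\
2&0.41421&0.6564&0.9565&0.95&1.42&2&5, 12&1.0516\\
3&0.30278&0.4875&0.6431&0.99&1.45&1&3, 10&1.0407\\
4&0.23607&0.3008&0.3942&0.96&1.19&1&4, 17&1.0174\\
5&0.19258&0.1289&0.1906&0.91&1.062&1&5, 26&1.0089\\
\bottomrule
\end{tabular}
\medskip
\caption{Constants.}\label{constants}
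\end{table}

In all five cases $p>\gamma\beta$, so $f(1-\beta)>0$ by Lemma \ref{shape}\,(iii). Part (ii) of that lemma extends the positivity to all larger $u\in I$. On $[-\frac12,1]$ we minimize the two parabolas in part (iii), and this is how $\kappa$ was chosen. Altogether,
\begin{equation}\label{kappa}
\Pi>1\text{ on }[1-\beta,\alpha-\tfrac12),\qquad \Pi\gs\kappa\text{ on }I,\qquad \kappa\min\{P_1,\tfrac32\}>1 .
\end{equation}

\section{Proofs for $1\ls b\ls4$}\label{main}

Everything before Subsection \ref{last} holds for $b=5$ as well. We treat minima and maxima together, by letting $(F,u,e_n)$ denote either of the following triples:
\[
\begin{array}{llll}
\text{(I)}&F(N)=P_N,&u(N)=x(N),&e_n=q_n,\\[2pt]
\text{(II)}&F(N)=N/P_N,\quad&u(N)=\alpha-1-x(N),\quad&e_n=q_{n+1}-1 .
\end{array}
\]
Theorem \ref{thm2}\,(i) says that $F(e_n)\ls F(N)$ for $N\in L_n$, with one exception. In both settings we have
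\begin{equation}\label{both}
u(N)\in I,\qquad u(N)+\beta u(N')\in\mathbb Z,\qquad e_{n+1}'=e_n\quad(n\gs1).
\end{equation}
In (II), the middle statement follows from \eqref{digit} and $(1+\beta)(\alpha-1)=b$. For $n\gs2$, \eqref{qn} gives $|u(e_n)|=\beta^n$ in (I) and $|u(e_n)|=\beta^{n+1}$ in (II).

\subsection{Descent}

\begin{lem}\label{step}
If $N'\gs1$, then $F(N)\gs\bPi(u(N))\,F(N')$.
\end{lem}

\begin{proof}
In (I) this follows from Proposition \ref{rec}. In (II), that proposition and \eqref{fe3} give, with $x=x(N)$,
\[
\frac{F(N)}{F(N')}=\frac N{N'\,\Pi(x)}=\frac N{\alpha N'}\,\Pi(u(N)).
\]
If $x\gs0$, then $N\gs\alpha N'$ and we are done. If $x<0$, then $\Pi(x)\ls\max\{1,\sqrt{\alpha/2}\}$ by convexity, and we claim that the ratio is at least $\frac32$. For $b=1$ we have $\alpha<2$ and $2N>2\alpha N'-1>3N'-1$, so $N/N'\gs\frac32$. For $b\gs2$ we have $\alpha>2$ and $N/N'>\alpha-\frac12>\frac32\sqrt{\alpha/2}$.
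\end{proof}

Let $F_*(N)$ be the infimum of $F$ over $N$ and all its descendants. The next lemma is the heart of the proof: it bounds $F_*(N)$ in terms of $N$ and its children alone.

\begin{lem}\label{descent}
For $N\gs1$ we have
\[
F_*(N)\gs F(N)\min\Big\{1,\ \min_{K'=N}\Pi(u(K))\Big\}\gs\kappa F(N).
\]
\end{lem}

\begin{proof}
We first show that for $u,v\in I$ with $u+\beta v\in\mathbb Z$,
\begin{equation}\label{pair}
\Pi(u)<1\quad\Longrightarrow\quad\Pi(u)\,\bPi(v)\gs1 .
\end{equation}
By \eqref{kappa} we have $u<1-\beta<\alpha-1$ and $\Pi(u)\gs\kappa>\frac23$. If $v\gs\min\{1,\alpha-1\}$, then Lemma \ref{shape}\,(ii) gives $\bPi(v)\gs\min\{P_1,\frac32\}>1/\kappa$, as required. Otherwise $-1<u+\beta v<1$, so $u+\beta v=0$. Now Lemma \ref{shape}\,(i) gives
\[
f(u)+\beta f(v)\gs f'(0)(u+\beta v)=0 .
\]
As $f(u)<0$ and $\beta<1$, this implies $f(u)+f(v)\gs0$, and \eqref{pair} follows.

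Now let $N_0=N$ and $N_i'=N_{i-1}$ for $i\gs1$. By Lemma \ref{step}, \eqref{both} and \eqref{pair}, for each $i\gs2$ either $F(N_i)\gs F(N_{i-1})$ or $F(N_i)\gs F(N_{i-2})$. Hence $F(N_i)\gs\min\{F(N_0),F(N_1)\}$ for all $i$. Applying Lemma \ref{step} to $N_1$ finishes the proof.
\end{proof}

\subsection{The values $F(e_n)$}
By \eqref{conv} and Lemma \ref{shape}\,(iv),
\[
e^{-\eta}P_{q_{\ell+1}}\ls P_{q_n}\ls e^\eta P_{q_{\ell+1}}\qquad(n\gs\ell+1).
\]
This bounds $F(e_n)$ in (I). In (II), Lemma \ref{step} gives $F(e_n)\gs e^{-\eta}F(e_\ell)$ for $n\gs\ell$. For an upper bound, \eqref{qn} shows that
\begin{equation}\label{mirror}
\frac{q_n-1}{P_{q_n-1}}=\frac{2(q_n-1)\sin(\pi\beta^{n+1})}{P_{q_n}}\ls\frac{2\pi}{\Delta P_{q_n}} ,
\end{equation}
and that the quotient of the two sides of this inequality tends to $1$. Inserting the values from Tables \ref{values} and \ref{constants}, we obtain
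\begin{equation}\label{AB}
F(e_n)\gs A\quad(n\gs\ell),\qquad F(e_n)\ls B\quad(n>\ell),
\end{equation}
with $A$ and $B$ as in Table \ref{bounds}. There $m$ is a lower bound for $F$ on $L_\ell\setminus\{e_\ell\}$, read off from Table \ref{values}. For $b=5$ the bound $m$ omits $N=6$ in (I) and $N=19,24$ in (II). In all ten cases,
\begin{equation}\label{check}
gA>B\qquad\text{and}\qquad\kappa m>B .
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccc|ccc}
\toprule
&\multicolumn{3}{c|}{(I)}&\multicolumn{3}{c}{(II)}\\
$b$&$A$&$B$&$m$&$A$&$B$&$m$\\
\midrule
1&2.25&2.53&4.32&1.05&1.25&1.90\\
2&1.98&2.20&2.64&0.92&1.12&1.35\\
3&1.69&1.84&2.15&0.85&1.03&1.16\\
4&1.44&1.51&1.59&0.88&0.97&1.08\\
5&1.24&1.263&2.09&0.888&0.941&1.07\\
\bottomrule
\end{tabular}
\medskip
\caption{The bounds $A$, $B$ and $m$.}\label{bounds}
\end{table}

\subsection{Reduction to two statements}
Both theorems follow from these two claims.
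\begin{enumerate}
\item[(a)] If $N'\gs1$ and $u(N)\in[0.9,1.1]\cup[1.9,\infty)$, then $F_*(N)\gs gF(N')$.
\item[(b)] If $N\in L_\ell\setminus\{e_\ell\}$, then $F\gs B$ at all proper descendants of $N$.
\end{enumerate}
Indeed, let $n>\ell$ and $M\in L_n\setminus\{e_n\}$. We show that $F(M)\gs B$. If the ancestor of $M$ in $L_\ell$ is not $e_\ell$, this is (b). Otherwise, $M$ equals or descends from some $N\ne e_{k+1}$ with $N'=e_k$ and $k\gs\ell$. Since $N$ and $e_{k+1}$ have the same parent, $u(N)-u(e_{k+1})$ is a non-zero integer. It is positive, because $u(N)>-\frac12$ and $|u(e_{k+1})|\ls\beta^{\ell+1}<0.1$. So (a) applies, and $F(M)\gs gF(e_k)\gs gA>B$.

By \eqref{AB}, we conclude that $F(M)\gs F(e_n)$. This proves Theorem \ref{thm2}\,(i) for $n>\ell$, and for $n\ls\ell$ it is read off from Table \ref{values}. For $N\gs q_{\ell+1}$ we get $P_N\gs A>P_1$ from setting (I), and Table \ref{values} covers smaller $N$. This proves Theorem \ref{thm2}\,(ii). Finally, Theorem \ref{thm1} follows from Theorem \ref{thm2}\,(i), the convergence of \eqref{conv}, and the asymptotic equality in \eqref{mirror}.

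\subsection{Proof of (a) and (b) for $b\ls4$}\label{last}
If $u(N)\gs0.9$, then Lemmas \ref{descent}, \ref{step} and \ref{shape}\,(ii),\,(iii) give
\[
F_*(N)\gs\kappa\min\{e^{0.9p-0.09\gamma},\tfrac32\}\,F(N')\gs gF(N').
\]
This is (a). For (b), Lemma \ref{descent} and \eqref{check} give $F_*(N)\gs\kappa m>B$.\qed

\section{Proofs for $b=5$}

Here the factor $\kappa$ is sometimes too wasteful, so we use the first inequality of Lemma \ref{descent}. We have $\lambda<\gamma$ and $p>1.1\gamma\beta$. Thus Lemma \ref{shape}\,(ii),\,(iii) gives $\Pi(u)\gs1$ for all $u\in I$ outside $(0,1-1.1\beta)$. By \eqref{both}, every child $K$ of $N$ has $u(K)=j-\beta u(N)$ with $j\in\mathbb Z$. Hence, for $N\gs1$,
\begin{equation}\label{safe}
0\ls u(N)\ls1.1\quad\Longrightarrow\quad F_*(N)=F(N).
\end{equation}

\begin{lem}\label{five}
Let $b=5$ and $N'\gs1$. Then $F_*(N)\gs1.062\,F(N')$ whenever
\[
u(N)\in[-0.156,-0.148]\cup[2-6\beta,1.1]\cup[2-\beta,\infty).
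\]
\end{lem}

\begin{proof}
We use Lemmas \ref{step} and \ref{descent} on each interval. On the first, Lemma \ref{shape}\,(iii) gives $f(u(N))>0.075$. A child $K$ of $N$ has $u(K)\in(0,0.031)$ or $u(K)>1$, so $f(u(K))>-0.45\cdot0.031>-0.014$. It remains to note that $e^{0.061}>1.062$.

On the other two intervals we apply Lemma \ref{shape}\,(ii), starting from the left endpoints. By Proposition \ref{rec},
\[
\Pi(2-6\beta)=P_{32}/P_6>1.062,\qquad\Pi(2-\beta)=P_7/P_1>\tfrac32 .
\]
Now use \eqref{safe} on the second interval, and $\frac32\kappa>1.062$ on the third.
\end{proof}

Since $2-6\beta<0.9$ and $2-\beta<1.9$, Lemma \ref{five} contains (a). Claim (b) follows from $\kappa m>B$ as before, except for the three omitted integers.

For $N=24$ in (II) we have $u(N)=5\beta\in[0,1.1]$, so \eqref{safe} gives $F_*(24)=F(24)>0.946>B$.

For $N=6$ in (I) we have $u(N)=1-\beta$, and for $N=19$ in (II) we have $u(N)=4\beta$. In both cases $-\beta u(N)\in[-0.156,-0.148]$ and $1-\beta u(N)\gs1-\beta+\beta^2=2-6\beta$. So Lemma \ref{five} applies to every child of $N$, and $F\gs1.062\,F(N)$ at all proper descendants. As
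\[
1.062\,P_6>1.264,\qquad1.062\cdot19/P_{19}>0.97,
\]
this exceeds $B$ in both cases. Theorems \ref{thm1} and \ref{thm2} are thus proved for $b=5$.\qed

\section{Proofs of Lemmas \ref{fe} and \ref{shape}}\label{analytic}

The integrand in \eqref{def} is bounded near $t=0$, and it is $O(t^{-2})$ at infinity because $|\alpha-1-2u|<\alpha+1$. The same holds for its derivatives in $u$, locally uniformly. So $f$ is smooth and may be differentiated under the integral sign.

\subsection*{Proof of Lemma \ref{fe}}
We use the classical formula
\begin{equation}\label{logsin}
\int_0^\infty\Big(\frac1t-\frac{\cosh((1-2z)t)}{\sinh t}\Big)\frac{dt}t=\log(2\sin\pi z)\qquad(0<z<1).
\end{equation}
(Both sides have derivative $\pi\cot\pi z$. At $z=\frac12$, the partial fraction expansion of $1/\sinh t$ turns the integral into $\sum_{k\gs1}(-1)^{k+1}/k=\log2$.) From $\sinh(y+w)-\sinh(y-w)=2\cosh y\sinh w$ we get
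\begin{align*}
f(u)-f(u-1)&=\int_0^\infty\Big(\frac1{\alpha t}-\frac{\cosh((\alpha-2u)t)}{\sinh\alpha t}\Big)\frac{dt}t,\\
f(u+\alpha)-f(u)&=\int_0^\infty\Big(\frac1t-\frac{\cosh((1+2u)t)}{\sinh t}\Big)\frac{dt}t .
\end{align*}
So \eqref{logsin} with $z=\beta u$ and $z=-u$ gives \eqref{fe1} and \eqref{fe2}. The integrand in \eqref{def} is odd in $\alpha-1-2u$, which gives \eqref{fe3}.

For $-1<u<0$, \eqref{fe1} and \eqref{fe2} yield $\Pi(u+\alpha-1)/\Pi(u)=\sin(\pi u)/\sin(\pi\beta u)$. Letting $u\to0$ gives $\Pi(\alpha-1)=\alpha\Pi(0)$. With \eqref{fe3} we get $\Pi(0)=1$ and $\Pi(\alpha-1)=\alpha$, and then $\Pi(1)=P_1$ by \eqref{fe1}. The last two values follow from \eqref{fe2} and \eqref{fe3} at $u=-\frac12$.\qed

\subsection*{Proof of Lemma \ref{shape}}
Put $c=\frac{\alpha-1}2$. The formula
\[
f''(u)=\int_0^\infty\frac{2t\sinh((\alpha-1-2u)t)}{\sinh t\,\sinh\alpha t}\,dt
\]
shows that $f$ is convex on $(-1,c]$ and concave on $[c,\alpha)$.

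(i) By \eqref{fe3} we have $f'(\alpha-1-u)=f'(u)$. Hence $f'\ls f'(0)$ on $(-1,0]$ and $f'\gs f'(0)$ on $[0,\alpha-1]$. Now integrate from $0$.

(ii) If $u\ls c$, then $f$ is non-decreasing on $[u,c]$, by convexity and $f(u)\gs f(0)$. On $[\max\{u,c\},\alpha-\frac12]$ the function $f$ is concave, so its minimum is attained at an endpoint. At the right endpoint, $\Pi=\sqrt{2\alpha}>\frac32$.

(iii) For $w\gs0$ we have $\sinh((\alpha-w)t)\ls e^{-wt}\sinh\alpha t$. Taking $w=1+2u$, we find for $u\gs-\frac12$ that
\[
f''(u)\ls\int_0^\infty\frac{2te^{-(1+2u)t}}{\sinh t}\,dt=\sum_{k\gs1}\frac1{(k+u)^2}=\frac{d^2}{du^2}\log\Gamma(1+u).
\]
So $f(u)-\log\Gamma(1+u)$ is concave on $[-\frac12,1]$. At $-\frac12,0,1$ it takes the values $-\frac\lambda2,0,p$. It is therefore at least $\lambda u$ on $[-\frac12,0]$ and at least $pu$ on $[0,1]$. Finally, by Taylor's formula,
\[
\frac{\log\Gamma(1+u)+\gamma u}{u^2}=\int_0^1(1-s)\sum_{k\gs1}\frac1{(k+su)^2}\,ds .
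\]
This is decreasing in $u$, and it equals $\pi^2/12$ at $u=0$ and $\gamma$ at $u=1$. Both bounds follow.

(iv) The lower bound follows from (iii), since $\lambda-\gamma<1$ and $\gamma-p<1$. For the upper bound, note that $c>0.3$, and compare the convex function $f$ with its chords over $[-\frac12,0]$ and $[0,c]$. This suffices because $2f(-\frac12)=\log(\alpha/2)<1$ and, by \eqref{fe3}, $f(c)=\frac12\log\alpha<c$.\qed

\end{document}
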